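\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\CAT}{\mathrm{CAT}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title[Beyond derived subgroups of Artin groups]{Beyond derived subgroups of Artin groups: co-amenable subgroups and free verbal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lopez de Gamiz Zearra and Mart\'inez-P\'erez showed that the coherent Artin groups are those with free derived subgroup. We study which subgroups can take the place of the derived subgroup. First, we prove that every co-amenable subgroup of an incoherent Artin group is incoherent, with a uniform isoperimetric bound. Second, we show that the answer changes beyond amenability: if the defining graph avoids six labeled triangles, then the group has a free normal subgroup whose quotient satisfies a law exactly when it does not contain $F_2\times F_2$. The main step is a general theorem: if a countable group acts acylindrically and purely loxodromically on a hyperbolic graph, then for some $n$ its $n$-th powers generate a free group.
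\end{abstract}

\maketitle

\section{Introduction}

Artin groups interpolate between free groups, free abelian groups and braid groups, and a recurring problem is to read properties of their subgroups from the defining data. These data consist of a finite simplicial graph $\Gamma$ with vertex set $V$, each edge $e$ of which carries an integer $m_e\geq2$. The corresponding group is
\[A_\Gamma=\langle V\mid \underbrace{sts\cdots}_{m_e}=\underbrace{tst\cdots}_{m_e}\ \text{ for each edge }e=\{s,t\}\rangle .\]

Coherence, the property that all finitely generated subgroups are finitely presented, is a case where this problem has been solved. The solution is due to Droms \cite{Droms} for right-angled Artin groups (RAAGs), and to Gordon \cite{Gordon} and Wise \cite{Wise} in general. Extending a theorem on RAAGs from \cite{SDS}, Lopez de Gamiz Zearra and Mart\'inez-P\'erez \cite{LM} then proved that $A_\Gamma$ is coherent precisely when $[A_\Gamma,A_\Gamma]$ is free.

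Our first result shows that, to force coherence, the subgroup need not be free, normal or coabelian. We write $h(H)$ for the isoperimetric constant of the Schreier graph of $H\leq A_\Gamma$ (Definition \ref{def:h}). It vanishes exactly when $H$ is co-amenable.

\begin{theorem*}[Theorem \ref{thm:amenable}]
There is an absolute constant $\epsilon>0$ such that the following are equivalent for every Artin group $A_\Gamma$ and every $m\geq2$ that bounds the labels of $\Gamma$:
\begin{itemize}
\item[(i)] $A_\Gamma$ is coherent;
\item[(ii)] $[A_\Gamma,A_\Gamma]$ is free;
\item[(iii)] $[A_\Gamma,A_\Gamma]$ is coherent;
\item[(iv)] some co-amenable subgroup of $A_\Gamma$ is coherent;
\item[(v)] some subgroup $H\leq A_\Gamma$ with $h(H)<\epsilon/m$ is coherent.
\end{itemize}
\end{theorem*}

The proof combines theorems of Jankiewicz and Schreve \cite{JS} and of Fisher, Linton and S\'anchez-Peralta \cite{FLS} with a count of cells over a F\o lner set. The use of $L^2$-Betti numbers to obtain isoperimetric bounds of this kind appears in work of Bowen \cite{Bowen}.

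In particular, a free-by-amenable Artin group is coherent. One might expect the same whenever the quotient satisfies a law, or merely has no non-abelian free subgroup. This is false, and in a large class of Artin groups the only remaining obstruction is $F_2\times F_2$. Call a triangle of $\Gamma$ \emph{exceptional} if its labels are
\[(2,3,3),\quad(2,3,4),\quad(2,3,5),\quad(2,3,6),\quad(2,4,4)\quad\text{or}\quad(3,3,3).\]
There are no exceptional triangles for RAAGs, for even Artin groups of FC-type, for triangle-free graphs, or when all labels are at least $4$. A \emph{product square} consists of two disjoint pairs of vertices such that neither pair spans an edge labeled $2$, while each vertex of one pair is joined to each vertex of the other by an edge labeled $2$.

\begin{theorem*}[Theorem \ref{thm:laws}]
If $\Gamma$ has no exceptional triangle, then the following are equivalent:
\begin{itemize}
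\item[(i)] $A_\Gamma$ does not contain $F_2\times F_2$;
\item[(ii)] $\Gamma$ has no product square;
\item[(iii)] for some $k,n\geq1$ the subgroup $\langle [x^k,y^k]^n\mid x,y\in A_\Gamma\rangle$ is free;
\item[(iv)] $A_\Gamma$ has a coherent normal subgroup $N$ such that $A_\Gamma/N$ does not contain $F_2$.
\end{itemize}
If all labels are even, then one can take $k=1$ in {\rm(iii)}.
\end{theorem*}

Freeness for $k=n=1$ is the condition studied in \cite{LM}. Thus, for a RAAG, the commutators generate a free group when $\Gamma$ has no induced cycle of length at least four, whereas suitable powers of the commutators do so as soon as $\Gamma$ has no induced cycle of length exactly four. We do not know whether (i) implies (iii) in the presence of exceptional triangles.

This theorem rests on a result that does not involve Artin groups. We write $G^n$ for the subgroup generated by all $n$-th powers in $G$.

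\begin{theorem*}[Theorem \ref{thm:powers}]
Let $G$ be a countable group acting acylindrically on a hyperbolic graph so that every non-trivial element is loxodromic. Then $G^n$ is free for some $n\geq1$.
\end{theorem*}

This applies, for instance, to all torsion-free hyperbolic groups. The closest earlier statement that we know is Delzant's theorem \cite{Delzant} that the normal closure of a suitable power of one element is free. Our proof uses Coulon's work on periodic quotients \cite{CoulonOdd,CoulonEven}. We apply it to a graph obtained by collapsing aperiodic geodesics, a construction which Kapovich \cite{Kapovich} used for free groups.

\section{Preliminaries}

\subsection{Artin groups}

Subgraphs are always induced, and the trivial group counts as free. For $U\subseteq V$, the subgroup $A_U=\langle U\rangle$ is the Artin group of the subgraph spanned by $U$, and $A_U\cap A_{U'}=A_{U\cap U'}$ \cite{vanderLek}. We write $W_\Gamma$ and $W_U$ for the corresponding Coxeter groups, and call $U$ \emph{spherical} when $W_U$ is finite. In that case $A_U$ is torsion-free. For an edge $e=\{s,t\}$ with $m_e>2$ we put $z_e=(st)^{m_e}$. This element is central in $A_e$, and $A_e/\langle z_e\rangle$ is virtually free.

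The classification of coherent Artin groups can be phrased as follows.

\begin{theorem}\cite{Gordon,Wise}\label{thm:GW}
The group $A_\Gamma$ is incoherent if and only if $\Gamma$ contains a product square, an induced cycle of length at least $4$, or a triangle with at most one label $2$.
\end{theorem}

By \cite{CrispParis}, if two distinct vertices are not joined by an edge labeled $2$, then their squares generate $F_2$. So the squares of the vertices of a product square generate $F_2\times F_2$, the RAAG on a $4$-cycle. For the other two configurations we use a special case of \cite[Theorems 1.1 and 1.2]{JS}.

\begin{theorem}\cite{JS}\label{thm:JS}
Let $\Gamma$ be a cycle of length at least $4$ or a triangle with at most one label $2$. For some $q\geq1$, the elements $s^{2q}$ $(s\in V)$ and $z_e^{q}$ $(m_e>2)$ are the standard generators of a RAAG. Its graph is the cycle obtained from $\Gamma$ by subdividing the edges with label greater than $2$. Except possibly for the triangles $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, one can take $q=2$.
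\end{theorem}

\subsection{Co-amenability and coherence}

For a finite subset $\Phi$ of a right $A_\Gamma$-set, put $\partial_g\Phi=|\Phi g\setminus\Phi|$. Then $\partial_{gg'}\Phi\leq\partial_g\Phi+\partial_{g'}\Phi$.

\begin{definition}\label{def:h}
For $H\leq A_\Gamma$, let $h(H)$ be the infimum of $|\Phi|^{-1}\sum_{s\in V}\partial_s\Phi$ over the non-empty finite subsets $\Phi\subseteq H\backslash A_\Gamma$. The subgroup $H$ is \emph{co-amenable} if $h(H)=0$.
\end{definition}

A normal subgroup is co-amenable if and only if the quotient is amenable, and co-amenability is transitive \cite{Eymard}. Subgroups of RAAGs are virtually RFRS \cite{Agol}, so the next theorem applies to the finitely generated subgroups of two-dimensional RAAGs.

\begin{theorem}\cite{FLS}\label{thm:FLS}
A finitely generated virtually RFRS group of cohomological dimension at most $2$ is coherent if and only if its second $L^2$-Betti number is zero.
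\end{theorem}

\subsection{Actions on hyperbolic spaces}

Graphs on which groups act are connected, have edges of length one, and need not be locally finite. An action is \emph{acylindrical} if for every $r$ there are $R,B$ such that, whenever $d(x,y)\geq R$, at most $B$ elements move both $x$ and $y$ by at most $r$. For an acylindrical action on a hyperbolic space, each element has bounded orbits or is loxodromic, and the stable translation lengths of loxodromic elements have a positive lower bound \cite[Lemma 2.2]{BowditchTight}. An action is \emph{purely loxodromic} if all non-trivial elements are loxodromic. In that case the action is free and the group is torsion-free.

\begin{theorem}\cite[Corollary 2.4]{KR}\label{thm:KR}
Let $Z$ be obtained from a hyperbolic graph $X$ by adding edges. Suppose that the geodesics of $X$ whose ends are adjacent in $Z$ have uniformly bounded diameter in $Z$. Then $Z$ is hyperbolic. Moreover, there is $\theta$ such that a geodesic of $X$ and a geodesic of $Z$ with the same ends are at Hausdorff distance at most $\theta$ in $Z$.
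\end{theorem}

\begin{theorem}\cite[Theorem 5.7]{CoulonEven}\label{thm:Coulon}
Let a non-cyclic group $G$ act acylindrically and purely loxodromically on a hyperbolic graph $Z$, and let $r>0$. There are $n\geq1$ and a quotient of $G$ satisfying the law $x^n=1$ into which each set $\{g\in G\mid d_Z(y,gy)<r\}$, $y\in Z$, injects.
\end{theorem}

This is the case of Coulon's theorem on partial periodic quotients in which all elementary subgroups are cyclic and only the identity fails to be loxodromic. For odd exponents the construction is in \cite{CoulonOdd}; it develops the method of Delzant and Gromov \cite{DG}.

Finally, we need Stallings' theorem in the relative form given by the Almost Stability Theorem.

\begin{theorem}\cite[Theorem III.8.5]{DD}\label{thm:Stallings}
Let $H$ be a finitely generated torsion-free group. Let $E\subseteq H$ be infinite with infinite complement, and suppose that $Ef\mathbin{\triangle}E$ is finite for all $f\in H$. Then $H$ acts on a tree with trivial edge stabilizers and no global fixed point, so that $\{f\in H\mid Ef=E\}$ fixes a vertex.
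\end{theorem}

\section{Co-amenable subgroups of Artin groups}

This section is devoted to the following statement.

\begin{theorem}\label{thm:amenable}
There is an absolute constant $\epsilon>0$ such that the following are equivalent for every Artin group $A_\Gamma$ and every $m\geq2$ that bounds the labels of $\Gamma$:
\begin{itemize}
\item[(i)] $A_\Gamma$ is coherent;
\item[(ii)] $[A_\Gamma,A_\Gamma]$ is free;
\item[(iii)] $[A_\Gamma,A_\Gamma]$ is coherent;
\item[(iv)] some co-amenable subgroup of $A_\Gamma$ is coherent;
\item[(v)] some subgroup $H\leq A_\Gamma$ with $h(H)<\epsilon/m$ is coherent.
\end{itemize}
\end{theorem}

We start with RAAGs on cycles.

\begin{lemma}\label{lem:cycle}
Let $B$ be the RAAG on a cycle with consecutive vertices $b_1,\dots,b_l$, where $l\geq4$. Suppose that a right $B$-set $\Omega$ has a finite subset $\Phi$ with $\sum_i\partial_{b_i}\Phi<|\Phi|/3$. Then some point of $\Omega$ has an incoherent stabilizer.
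\end{lemma}

\begin{proof}
The presentation complex $S$ of $B$ is aspherical and has one vertex, $l$ edges and $l$ squares. In the covering of $S$ with vertex set $\Omega$, let $Y$ be the union of the cells all of whose vertices lie in $\Phi$. Both $|\Phi|$ and $\partial=\sum_i\partial_{b_i}\Phi$ are additive over the components of $Y$, so we may assume that $Y$ is connected.

The complex $Y$ has $l|\Phi|-\partial$ edges. The square with vertices $x$, $xb_i$, $xb_{i+1}$, $xb_ib_{i+1}$ lies in $Y$ for all but at most $\partial_{b_i}\Phi+2\partial_{b_{i+1}}\Phi$ of the points $x\in\Phi$. So $Y$ has at least $l|\Phi|-3\partial$ squares, and
\[\chi(Y)\geq|\Phi|-2\partial>\partial .\]

Let $K$ be the image of $\pi_1Y$ in $B$. It is finitely generated and fixes a point of $\Omega$. It acts freely on a subcomplex $\widetilde Y$ of the universal cover $\widetilde S$, with quotient $Y$. Since $\widetilde S$ is contractible and has no $3$-cells, the second $L^2$-homology of $\widetilde Y$ embeds in that of $K$. The $L^2$-Euler formula then gives
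\[b_2^{(2)}(K)\geq b_2^{(2)}(\widetilde Y;K)\geq\chi(Y)-b_0^{(2)}(K).\]
If $\partial\geq1$, then $\chi(Y)>1\geq b_0^{(2)}(K)$. If $\partial=0$, then $Y$ is a finite covering of $S$, so $K$ is infinite and $b_0^{(2)}(K)=0<\chi(Y)$. In both cases $K$ is incoherent by Theorem \ref{thm:FLS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amenable}]
The implication (i)$\Rightarrow$(ii) is proved in \cite{LM}, and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v) are clear. Let $q_0\geq2$ bound the exponents chosen in Theorem \ref{thm:JS} for the three spherical triangles, and put $\epsilon=1/(9q_0)$.

Suppose that $A_\Gamma$ is incoherent. By Theorems \ref{thm:GW} and \ref{thm:JS} and the remark between them, it contains a RAAG $B$ on a cycle of length at least $4$. The generators $b_i$ of $B$ are positive words in $V$, in which each letter occurs at most $2q_0+2mq_0\leq3mq_0$ times altogether. If $h(H)<\epsilon/m$, then some finite $\Phi\subseteq H\backslash A_\Gamma$ satisfies
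\[\sum_i\partial_{b_i}\Phi\leq3mq_0\sum_{s\in V}\partial_s\Phi<|\Phi|/3 .\]
By Lemma \ref{lem:cycle}, a conjugate of $H$ has an incoherent subgroup. Hence (v) fails.
\end{proof}

It follows that the theorem of \cite{LM} is inherited by co-amenable subgroups.

\begin{corollary}
A co-amenable subgroup $H$ of an Artin group is coherent if and only if $[H,H]$ is free.
\end{corollary}

\begin{proof}
Both $H$ and $[H,H]$ are co-amenable, so each condition is equivalent to the coherence of the Artin group.
\end{proof}

\section{Free subgroups generated by powers}

Here we leave Artin groups aside and prove the general result announced in the introduction.

\begin{theorem}\label{thm:powers}
Let $G$ be a countable group acting acylindrically and purely loxodromically on a hyperbolic graph $X$. Then $G^n$ is free for some $n\geq1$.
\end{theorem}

We will add edges to $X$ so that the action keeps its properties, while balls of radius one in the new graph separate $X$. A subgroup with large displacement in the new graph will then have enough almost invariant subsets to be free.

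Write $d$ for the metric of $X$ and $(x\cdot y)_o$ for its Gromov product. Geodesics join vertices and are parametrized by arc length. Fix an integer $\delta\geq1$ that serves as a hyperbolicity constant for slim triangles, for thin triangles and for the Gromov product inequality. For $D\geq1$, a \emph{$D$-shift} of a geodesic is a non-trivial element of $G$ that moves both its ends by at most $D$.

For each pair of boundary points fixed by a non-trivial element, choose a quasi-geodesic line joining them, with multiplicative constant $1$ and additive constant depending only on $\delta$. We call it the \emph{axis} of the non-trivial elements that fix this pair. The next lemma collects standard facts.

\begin{lemma}\label{lem:shifts}
There is an integer $\kappa\geq1$ such that, for every geodesic $\gamma$ and every $D\geq1$,
\begin{itemize}
\item[(i)] a $D$-shift of $\gamma$ moves each point of $\gamma$ by at most $\kappa D$;
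\item[(ii)] if $\gamma$ has length at least $\kappa D$, then all $D$-shifts of $\gamma$ have the same axis, and this axis passes within $\kappa$ of the midpoint of $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Slimness of quadrilaterals gives the bound $3D+4\delta$ in (i). It also gives $\kappa_0=\kappa_0(\delta)$ with the following property. If $f$ moves both ends of $\gamma$ by at most $D'$, where $D'\geq1$, then there is $p$ with $|p|\leq D'$ such that
\begin{equation}\label{eq:translate}
d(f\gamma(t),\gamma(t+p))\leq\kappa_0
\end{equation}
whenever $\gamma(t)$ is at distance at least $\kappa_0D'$ from the ends. So the commutator of two such elements moves by at most $4\kappa_0$ all points of $\gamma$ at distance at least $(\kappa_0+4)D'$ from the ends.

Let $R,B$ be the acylindricity constants for $4\kappa_0$, let $g,g'$ be $D$-shifts, and take $D'=BD$. If $\kappa$ is large enough, two of the commutators $[g^i,g']$, $0\leq i\leq B$, coincide. Then $g'$ commutes with a non-trivial power of $g$, and the two elements have the same axis.

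Finally, choose $q$, independent of $g$, so that the stable translation length of $f=g^q$ is large compared with $\delta$ and $\kappa_0$. Let $w$ be the midpoint of $\gamma$. For $\kappa$ large, \eqref{eq:translate} with $D'=qD$ yields $(f^{-1}w\cdot fw)_w\leq2\kappa_0$. By the local-to-global principle, the broken geodesic through the points $f^iw$ is a quasi-geodesic with uniform constants. Hence $w$ is uniformly close to the axis.
\end{proof}

Let $M>1$ be a constant, whose value is chosen in the next proof. A geodesic is \emph{aperiodic} if none of its subsegments, of any length $\ell\geq M$, has an $(\ell/M)$-shift. Let $Z$ be the graph obtained from $X$ by joining the ends of each aperiodic geodesic by an edge. The group $G$ acts on $Z$. For a vertex $o$, let $\mathcal B(o)$ be the set of vertices $w$ with $d_Z(o,w)\leq1$.

The following lemma is the key step. It is analogous to the bottleneck property of projection complexes \cite{BBF}, but it has to handle periods of all sizes at once. To keep different sizes apart, we examine periods of size about $2^j$ only at distances from $o$ that are odd multiples of $c2^j$, for a constant $c$.

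\begin{lemma}\label{lem:cut}
The constant $M$ can be chosen so that the following holds. If a vertex $o$ lies on a geodesic of $X$ from $x$ to $y$, then every edge path of $X$ from $x$ to $y$ meets $\mathcal B(o)$.
\end{lemma}

\begin{proof}
Up to a uniformly bounded error, the distance from a given vertex to the point of parameter $t$ on an axis has the form $|t-t_0|+\text{const}$. So there is an integer $c_2$ such that the intersection of any sphere with the $\kappa$-neighborhood of any axis is the union of two sets of diameter at most $c_2$. Put
\[c_1=2\delta+1,\qquad c_3=2c_2+2c_1+\delta,\qquad c=c_3+2\delta+1,\]
\[L=\kappa^3+2\kappa\delta+c_1,\qquad M=4L+4c .\]

For each vertex $w\notin\mathcal B(o)$, choose a geodesic $\gamma_w$ from $o$ to $w$. It is not aperiodic, so a subsegment of some length $\ell\geq M$ has an $(\ell/M)$-shift $g_w$. Take $j\geq0$ with $2^{j-1}<\ell/M\leq2^j$. Since $\ell>2L2^j+c2^{j+1}$, there is an odd multiple $\nu\geq1$ of $2^j$ such that the subsegment contains
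\[\gamma_w\big([c\nu-L2^j,\ c\nu+L2^j]\big).\]
Fix one such $\nu$ and call it the \emph{level} of $w$. Note that the level determines $j$. By Lemma \ref{lem:shifts}, the element $g_w$ moves each point of the displayed segment by at most $\kappa2^j$, and its axis passes within $\kappa$ of $\gamma_w(c\nu)$.

Say that two vertices $w,w'$ of the same level $\nu$ are \emph{linked} if $(w\cdot w')_o\geq c\nu-c_1$. In this case $\gamma_w$ and $\gamma_{w'}$ are $\delta$-close up to time $c\nu-c_1$. Thus $g_w$ and $g_{w'}$ are both $(\kappa2^j+2\delta)$-shifts of $\gamma_w([c\nu-L2^j,c\nu-c_1])$. By the choice of $L$ and Lemma \ref{lem:shifts}, they have the same axis. Also, $d(\gamma_w(c\nu),\gamma_{w'}(c\nu))\leq2c_1+\delta$.

Along a chain of linked vertices the axis is therefore constant. The points $\gamma_w(c\nu)$ stay in two sets of diameter at most $c_2$ and move in steps of size at most $2c_1+\delta$, so any two of them are within $c_3$ of each other. Consequently
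\begin{equation}\label{eq:chain}
(w\cdot w')_o\geq c\nu-c_3
\end{equation}
for any two members $w,w'$ of such a chain, however long it is.

Now fix a finite edge path that avoids $\mathcal B(o)$. We claim that if all vertices of a subpath have level at least $\nu$, then the Gromov product of its ends at $o$ exceeds $c(\nu-1)$. We use descending induction on $\nu$; for large $\nu$ there is nothing to prove. If no vertex of the subpath has level exactly $\nu$, the inductive hypothesis suffices.

Otherwise, let $w_1,\dots,w_p$ be its vertices of level $\nu$, in order. Adjacent vertices of the subpath have product at least $c\nu-1$. By induction, the ends of each maximal run of vertices of higher level have product at least $c\nu$. Applying the Gromov product inequality at most twice, we see that $w_i$ and $w_{i+1}$ are linked. In the same way, the first vertex of the subpath has product at least $c\nu-c_1$ with $w_1$, and so does the last vertex with $w_p$. Together with \eqref{eq:chain} for $w_1$ and $w_p$, this shows that the ends have product at least $c\nu-c_3-2\delta>c(\nu-1)$. The claim follows.

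For $\nu=1$ it says that the ends of the whole path have positive Gromov product at $o$. So $o$ lies on no geodesic between them.
\end{proof}

From now on $M$ has this value. We next check that long periodic segments stay long in $Z$.

\begin{lemma}\label{lem:long}
For every integer $r\geq1$ there is $k$ with the following property. If a geodesic of $X$ from $x$ to $y$ has a $D$-shift and $d(x,y)\geq kD$, then $d_Z(x,y)>r$.
\end{lemma}

\begin{proof}
Suppose that $d_Z(x,y)\leq r$. Then $x$ and $y$ are joined by a concatenation of at most $r$ aperiodic geodesics, whose $r\delta$-neighborhood contains $[x,y]$. Choose $r+1$ vertices of $[x,y]$ at mutual distances at least $kD/r-1$. Two of them are within $r\delta$ of vertices $u,v$ of the same aperiodic geodesic. Then $d(u,v)\geq kD/r-1-2r\delta$, while the given shift moves $u$ and $v$ by at most $\kappa D+2r\delta$. As $D\geq1$, this contradicts aperiodicity once $k$ is large in terms of $r$, $\delta$, $\kappa$ and $M$.
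\end{proof}

\begin{proposition}\label{prop:Z}
The graph $Z$ is hyperbolic, and the action of $G$ on $Z$ is acylindrical and purely loxodromic.
\end{proposition}

\begin{proof}
Subsegments of aperiodic geodesics are aperiodic, and geodesics of $X$ with the same ends are $\delta$-close. So Theorem \ref{thm:KR} applies and $Z$ is hyperbolic. That theorem also shows that a geodesic of $X$ from $u$ to $v$ stays within $Z$-distance $d_Z(u,v)+\theta$ of $u$. We use this freely below.

Fix an integer $r\geq1$. Take an integer $r_1$ large compared with $r,\theta,\delta$, and let $R$ be much larger than $r_1$. Suppose that $d_Z(x,y)\geq R$, and let $\Sigma$ be the set of elements that move $x$ and $y$ by at most $r$ in $Z$. On a geodesic $\gamma$ of $X$ from $x$ to $y$, choose vertices $u=\gamma(a)$ and $v=\gamma(b)$ with $d_Z(x,u)=d_Z(y,v)=r_1$. Then $a<b$.

Let $g\in\Sigma$. The points $gu$ and $gv$ are more than $2\delta$ away from the geodesics $[x,gx]$ and $[y,gy]$ of $X$, even in the metric $d_Z$. By slimness of quadrilaterals, they lie within $2\delta$ of points of $\gamma$. These points are $Z$-close to $x$ and to $y$ respectively, so they occur in that order. Hence there is an integer $p_g$ with
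\[d(g\gamma(t),\gamma(t+p_g))\leq\kappa_1\qquad(a\leq t\leq b),\]
where the integer $\kappa_1\geq1$ depends only on $\delta$. Put $r_2=2r_1+r+\kappa_1$. Then $d_Z(u,\gamma(a+p_g))\leq r_2$ and $d_Z(v,\gamma(b+p_g))\leq r_2$.

Let $\ell=\max_{g\in\Sigma}|p_g|$. Depending on the sign of a maximizing $p_g$, one of $\gamma([a,a+\ell])$ and $\gamma([b-\ell,b])$ is a segment $I$ whose ends are at $Z$-distance at most $r_2$. As $R$ is large, $I$ is contained in $\gamma([a,b])$. For distinct $f,g\in\Sigma$, the element $f^{-1}g$ is a $(|p_f-p_g|+2\kappa_1)$-shift of $I$. With $k$ given by Lemma \ref{lem:long} for $r_2$, we obtain
\[|p_f-p_g|+2\kappa_1>\ell/k .\]
If $\ell\geq4\kappa_1k$, then the numbers $p_g\in[-\ell,\ell]$ are more than $\ell/(2k)$ apart, so $|\Sigma|\leq4k+1$. If $\ell<4\kappa_1k$, then each element of $\Sigma$ moves $u$ and $v$ by at most $(4k+1)\kappa_1$ in $X$. Since $d(u,v)\geq R-2r_1$, acylindricity on $X$ bounds $|\Sigma|$ when $R$ is large. Thus the action on $Z$ is acylindrical.

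Finally, any $g\neq1$ is a $d(x,gx)$-shift of $[x,g^ix]$ for all $i$. By Lemma \ref{lem:long} it has unbounded orbits in $Z$, so it is loxodromic.
\end{proof}

\begin{proposition}\label{prop:free}
Let $N\leq G$ be a subgroup with $d_Z(x,gx)>6$ for all vertices $x$ and all $1\neq g\in N$. Then $N$ is free.
\end{proposition}

\begin{proof}
Fix a vertex $x$. Given $H\leq N$, a vertex $o$, and a component $C$ of the graph obtained from $X$ by deleting $\mathcal B(o)$, put
\[E=\{g\in H\mid gx\in C\}.\]
Let $f\in H$. If exactly one of $g$ and $gf$ lies in $E$, then $g[x,fx]$ meets $\mathcal B(o)$. The set $\mathcal B(o)$ meets each $N$-orbit at most once, so this happens for only finitely many $g$. Hence $Ef\mathbin{\triangle}E$ is finite.

We first show that $N$ is locally free. Let $H\leq N$ be finitely generated and let $1\neq g\in H$. The path $\alpha=\bigcup_{i\in\Z}g^i[x,gx]$ is a quasi-geodesic in both $X$ and $Z$. Each geodesic $[g^{-i}x,g^ix]$ of $X$ contains a vertex $o_i$ at uniformly bounded distance from $x$. For large $i$, the two rays of $\alpha$ beyond $g^{\pm i}x$ avoid $\mathcal B(o_i)$. By Lemma \ref{lem:cut}, they lie in different components of its complement. Taking one of these as $C$, we get a set $E$ as in Theorem \ref{thm:Stallings}. So $H$ is infinite cyclic or a non-trivial free product. By Grushko's theorem and induction on the rank, all finitely generated subgroups of $N$ are free.

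Now let $H_0\neq1$ be a subgroup of $N$ with a finite symmetric generating set. Let $Y$ be the set of vertices of chosen geodesics $[x,fx]$, with $f$ running over this set, and put
\[K=\langle g\in N\mid d_Z(Y,gY)\leq3\rangle .\]
For $y,y'\in Y$, at most one $g\in N$ satisfies $d_Z(y,gy')\leq3$. So $K$ is finitely generated, and it contains $H_0$.

We claim that $K$ contains every finitely generated $H$ with $H_0\leq H\leq N$ such that $H_0$ lies in no proper free factor of $H$. Let $g\in H$, and suppose that some vertex $o$ of $[x,gx]$ satisfies $\mathcal B(o)\cap NY=\varnothing$. Take $C$ to be the component of $x$. Then $EH_0=E$ and $1\in E$, while $g\notin E$ by Lemma \ref{lem:cut}. As $H_0$ is infinite, so are $E$ and its complement. Theorem \ref{thm:Stallings} now places $H_0$ in a proper free factor of $H$, a contradiction. Therefore the successive vertices of $[x,gx]$ are within $Z$-distance $1$ of translates $g_0Y,\dots,g_pY$ with $g_i\in N$, and we may take $g_0=1$ and $g_p=g$. Each $g_i^{-1}g_{i+1}$ lies in $K$, so $g\in K$. This proves the claim.

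Let $F$ be the smallest free factor of $K$ containing $H_0$, and let $K\leq H\leq N$ with $H$ finitely generated. By the claim, the smallest free factor of $H$ containing $H_0$ lies in $K$. By Kurosh's theorem it is a free factor of $K$, so it equals $F$. Thus $F$ is a free factor of every such $H$ and, by Kurosh's theorem again, of every finitely generated subgroup of $N$ containing $F$.

Since $N$ is countable, repeating this construction writes it as the union of a chain of finitely generated free groups, each a free factor of the next. Extending bases along the chain gives a basis of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
If $G$ is cyclic, then it is free. Otherwise, by Proposition \ref{prop:Z}, we can apply Theorem \ref{thm:Coulon} to $Z$ with $r=7$. The kernel of the resulting quotient contains $G^n$, and its non-trivial elements move every vertex by at least $7$. So $G^n$ is free by Proposition \ref{prop:free}.
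\end{proof}

\section{Free verbal subgroups of Artin groups}

We return to Artin groups and prove the remaining theorem.

\begin{theorem}\label{thm:laws}
If $\Gamma$ has no exceptional triangle, then the following are equivalent:
\begin{itemize}
\item[(i)] $A_\Gamma$ does not contain $F_2\times F_2$;
\item[(ii)] $\Gamma$ has no product square;
\item[(iii)] for some $k,n\geq1$ the subgroup $\langle [x^k,y^k]^n\mid x,y\in A_\Gamma\rangle$ is free;
\item[(iv)] $A_\Gamma$ has a coherent normal subgroup $N$ such that $A_\Gamma/N$ does not contain $F_2$.
\end{itemize}
If all labels are even, then one can take $k=1$ in {\rm(iii)}.
\end{theorem}

Until the proof of the theorem, we assume that $\Gamma$ has no exceptional triangle and no product square. We look for a normal subgroup with virtually abelian quotient to which Theorem \ref{thm:powers} applies.

Under these assumptions, a spherical set contains at most one edge with label greater than $2$. For such an edge $e$, let $T_e$ consist of the ends of $e$ and the vertices joined to both of them by edges labeled $2$. The vertices of $T_e\setminus e$ commute, because there is no product square. So $T_e$ is the largest spherical set containing $e$, and $A_{T_e}=A_e\times A_{T_e\setminus e}$, with free abelian second factor. In the rest of the section, $e$ always denotes an edge with $m_e>2$.

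\begin{lemma}\label{lem:G}
There is a normal subgroup $G$ of $A_\Gamma$ with virtually abelian quotient that meets trivially each abelian subgroup of the form $A_U$, and each subgroup $\langle s,z_e\rangle\times A_{T_e\setminus e}$ with $s\in e$. If all labels are even, one can take $G=[A_\Gamma,A_\Gamma]$.
\end{lemma}

\begin{proof}
In the even case, the abelianization has basis $V$, and $z_e$ maps to $m_e(s+t)$ for $e=\{s,t\}$. So the listed subgroups inject into it.

In general, $W_\Gamma$ is residually finite, so it has a finite quotient $Q$ in which every finite $W_U$ embeds. Let $Q$ act by conjugation on the basis $\{[q]\}_{q\in Q}$ of $\Z^Q$. The assignment $s\mapsto([s],s)$ defines a homomorphism $A_\Gamma\to\Z^Q\rtimes Q$. Indeed, both sides of an Artin relation map to the pair formed by the sum of the reflections and the longest element of the corresponding dihedral group. Let $G$ be the kernel.

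The image of $s^2$ is $2[s]$, and that of $z_e$ is twice the sum of the $m_e\geq3$ reflections of $W_e$. Hence in each listed subgroup the squares of the given generators have linearly independent images in $\Z^Q$. These subgroups are free abelian, so they inject.
\end{proof}

Fix such a $G$. The \emph{Deligne complex} $\DD$ is the order complex of the cosets $aA_U$, with $a\in A_\Gamma$ and $U$ spherical or empty. It is simply connected \cite{CD}. We identify $a\in A_\Gamma$ with the vertex $aA_\varnothing$, and call the vertex $aA_U$ \emph{abelian} if $A_U$ is abelian.

The cosets $P=aA_{T_e}$ will be called \emph{pieces}. Every non-abelian vertex is contained in exactly one piece. The non-abelian vertices contained in $P$ form the \emph{cluster} of $P$. By the maximality of $T_e$, every neighbor of a vertex in this cluster is a coset contained in $P$.

The first half of the next proof follows the arguments of Charney \cite{Charney} and Charney and Crisp \cite{CC}. For acylindricity in dimension two, compare \cite{MP}.

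\begin{lemma}\label{lem:Deligne}
The complex $\DD$ has an invariant piecewise hyperbolic $\CAT(-1)$ metric, and $G$ acts acylindrically on it.
\end{lemma}

\begin{proof}
An irreducible affine subgraph with at least three vertices would contain an exceptional triangle. Two commuting infinite standard parabolic subgroups of $W_\Gamma$ would give a product square. So, by Moussong's theorem \cite[Section 12.6]{Davis}, the Davis complex of $W_\Gamma$ is $\CAT(-1)$ when it is built from sufficiently small hyperbolic Coxeter cells. The Davis and Deligne complexes have the same fundamental domain, and we use this to transfer the metric to $\DD$.

In the Davis complex, the link of the vertex $W_U$ is the spherical join of the Coxeter sphere of $W_U$ with a complex $L_U$. Hence $L_U$ is $\CAT(1)$. In $\DD$, the link of $A_U$ is the join of $L_U$ with the spherical Deligne complex of $A_U$. In our situation the latter is a join of discrete sets and at most one graph, whose edges have length $\pi/m_e$ and whose circuits have at least $2m_e$ edges \cite{AS}. So all links are $\CAT(1)$, and $\DD$ is $\CAT(-1)$ \cite[II.3.15 and II.5.4]{BH}.

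A non-trivial element of $G$ fixes no abelian vertex. Its fixed set, if non-empty, is a connected subcomplex, so it is spanned by vertices of a single cluster. These fixed sets therefore have uniformly bounded diameter.

There is also $\eta>0$ such that an element moving a point by less than $\eta$ fixes a vertex of a simplex containing that point. To see this, take a vertex at which the barycentric coordinate of the point is largest. Barycentric coordinates are uniformly continuous, so for small $\eta$ this vertex and its image lie in a common simplex. They are equal, because no simplex has two vertices in the same orbit.

Let $\gamma$ be a long geodesic, and let $g\in G$ move its ends by at most $r$. By the convergence of geodesics in $\CAT(-1)$ spaces, there is $p_g\in[-r-1,r+1]$ such that $g\gamma(t)$ is at distance less than $\eta/3$ from $\gamma(t+p_g)$, outside two end segments whose length depends only on $r$. If $|p_f-p_g|<\eta/3$, then $f^{-1}g$ fixes two distant vertices, so $f=g$. This bounds the number of such elements in terms of $r$.
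\end{proof}

Let $X$ be the Cayley graph of $A_\Gamma$ with respect to all non-trivial powers of the elements $s\in V$ and $z_e$. We regard a piece $P=aA_{T_e}$ as a subgraph of $X$, with the edges labeled by powers of $z_e$ and of the elements of $T_e$. We write $d_P$ for its own path metric.

Let $\widehat X$ be obtained from $X$ by adding, for each piece $P$, a cone vertex $v_P$ joined to all vertices of $P$. Every spherical coset has uniformly bounded diameter in $\widehat X$. It follows that $a\mapsto a$, $v_P\mapsto P$ is an equivariant quasi-isometry $\widehat X\to\DD$. So $\widehat X$ is hyperbolic and $G$ acts acylindrically on it. The next two lemmas allow us to remove the cone vertices.

\begin{lemma}\label{lem:piece}
Each piece is hyperbolic, and its stabilizer in $G$ acts on it acylindrically and purely loxodromically.
\end{lemma}

\begin{proof}
As $G$ is normal, we may take $P=A_{T_e}$, with $e=\{s,t\}$. Projection to the virtually free group $\overline A=A_e/\langle z_e\rangle$ is an equivariant quasi-isometry from $P$ to the Cayley graph of $\overline A$ with respect to $\langle s\rangle\cup\langle t\rangle$. The group $\overline A$ is hyperbolic relative to the maximal virtually cyclic subgroups containing $s$ and $t$, taken up to conjugacy \cite[Theorem 7.11]{BowditchRel}. So this Cayley graph is hyperbolic and $\overline A$ acts acylindrically on it \cite[Proposition 5.2]{OsinAH}. Moreover, every non-loxodromic element has a positive power conjugate into $\langle s\rangle$ or $\langle t\rangle$ \cite{OsinRel}.

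By Lemma \ref{lem:G}, an element of $G\cap A_{T_e}$ with non-loxodromic image has finite order, and hence is trivial. In particular $G\cap A_{T_e}$ embeds in $\overline A$, and both assertions follow.
\end{proof}

\begin{lemma}\label{lem:projection}
There are $\lambda\geq1$ and retractions $\pi_P\colon A_\Gamma\to P$, one for each piece, such that $\pi_{gP}(ga)=g\pi_P(a)$ for all $g,a\in A_\Gamma$, and
\[d_P(\pi_P(a),\pi_P(b))\leq\lambda\]
whenever $a,b$ are adjacent in $X$ or lie in a common piece other than $P$.
\end{lemma}

\begin{proof}
Let $O\subseteq\DD$ be the union of the open stars of the vertices in the cluster of $P$. It is contained in the closed star of the vertex $P$. Let $\Lambda$ be the subcomplex spanned by the abelian vertices contained in $P$. This is the part of the simplicial link of $P$ that lies outside $O$.

For $y\notin O$, let $y'$ be the first point where the geodesic from the vertex $P$ to $y$ meets the simplicial link. We claim that $y'\in\Lambda$. Otherwise $y'\in O$, so the geodesic continues past $y'$ inside the closed star of $P$. This is impossible, since the unique geodesic from $P$ to a point of its closed star is the radial segment.

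Identify $\Lambda$ with a subcomplex of the space of directions at $P$. The points outside $O$ are at a definite distance from $P$. By comparison of angles, $y\mapsto y'$ therefore sends paths outside $O$ to paths in $\Lambda$, and multiplies lengths by at most a uniform factor.

For $a\in A_\Gamma$, choose a vertex of the smallest simplex containing $a'$, and let $\pi_P(a)$ be an element of that coset. Then $\pi_P(a)=a$ for $a\in P$. The choices can be made equivariantly, because $A_\Gamma$ acts freely on the pairs $(P,a)$. The vertices of $\Lambda$ are cosets of $d_P$-diameter at most $|V|$, adjacent ones are nested, and $\Lambda$ has finitely many shapes of simplices. So $d_P(\pi_P(a),\pi_P(b))$ is uniformly bounded if $a$ and $b$ are joined by two edges of $\DD$ outside $O$.

This is the case when $a$ and $b$ lie in a coset of $\langle s\rangle$ with $s\in V$, or in a piece other than $P$. The remaining edges of $X$ are edges of $P$, and for them the bound is clear.
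\end{proof}

\begin{proposition}\label{prop:X}
The graph $X$ is hyperbolic, and the action of $G$ on $X$ is acylindrical and purely loxodromic.
\end{proposition}

\begin{proof}
For $a,b\in A_\Gamma$ write $d_P(a,b)=d_P(\pi_P(a),\pi_P(b))$. By Lemma \ref{lem:projection}, if $a$ and $b$ are joined by a path of length $\ell$ in $\widehat X$ that avoids $v_P$, then
\begin{equation}\label{eq:angle}
d_P(a,b)\leq\lambda\ell .
\end{equation}
There are finitely many orbits of pieces, so the constants in Lemma \ref{lem:piece} are uniform.

We prove hyperbolicity by the linear isoperimetric criterion \cite[III.H.2]{BH}. There is $C$ such that a loop of length $\ell$ in $X$ bounds a diagram over $\widehat X$ with at most $C\ell$ faces, each mapping to an embedded circuit of length at most $C$. Cone vertices occur only in the interior of the diagram. Cut off each corner of a face at a cone vertex $v_P$ by inserting a geodesic of $P$ between its two neighbors. By \eqref{eq:angle}, applied to the rest of the circuit, this geodesic has length at most $\lambda C$.

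The faces now become loops of bounded length in $X$. Each cone vertex of the diagram is surrounded by a loop in a piece, and these loops have total length at most $\lambda C^3\ell$. Since the pieces are uniformly hyperbolic, we can fill them with linear area. Hence $X$ is hyperbolic.

For acylindricity, fix $r$ and let $R$ be a corresponding acylindricity distance for $\widehat X$. Let $a,b$ be far apart in $X$, and let $\Sigma$ be the set of elements of $G$ that move both by at most $r$ in $X$. We only need to consider the case where $a$ and $b$ are joined in $\widehat X$ by a geodesic $\sigma$ of length less than $R$. Replace each passage of $\sigma$ through a cone vertex by a geodesic of the piece. Using \eqref{eq:angle}, we get
\[d_X(a,b)\leq R+\sum_{v_P\in\sigma}\big(d_P(a,b)+\lambda R\big).\]
So, by taking $d_X(a,b)$ large, we obtain a piece $P$ with $d_P(a,b)$ as large as we wish. For $g\in\Sigma$ we then have
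\[d_{g^{-1}P}(a,b)=d_P(ga,gb)\geq d_P(a,b)-2\lambda r>\lambda R .\]
By \eqref{eq:angle}, the cone vertex of $g^{-1}P$ lies on $\sigma$, which leaves at most $R$ possibilities for $g^{-1}P$. If $f,g\in\Sigma$ and $f^{-1}P=g^{-1}P$, then $gf^{-1}$ stabilizes $P$ and moves $\pi_P(a)$ and $\pi_P(b)$ by at most $2\lambda r$. Lemma \ref{lem:piece} bounds the number of these elements, and hence bounds $|\Sigma|$.

Finally, let $1\neq g\in G$. If $g$ is loxodromic on $\DD$, then it is loxodromic on $X$. Otherwise it has bounded orbits in the complete $\CAT(-1)$ complex $\DD$, so it fixes a vertex. This vertex is not abelian, so $g$ stabilizes a piece $P$. By Lemma \ref{lem:piece}, $g$ is loxodromic on $P$, and $P$ is undistorted in $X$ by \eqref{eq:angle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laws}]
A product square yields a subgroup $F_2\times F_2$, so (i) implies (ii).

Assume (ii), and take $G$ as in Lemma \ref{lem:G}. By Proposition \ref{prop:X} and Theorem \ref{thm:powers}, the group $G^n$ is free for some $n$. Since $A_\Gamma/G$ is virtually abelian, there is $k\geq1$ such that $[x^k,y^k]\in G$ for all $x,y\in A_\Gamma$, and $k=1$ works in the even case. The subgroup in (iii) is then contained in $G^n$, so it is free.

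The subgroup in (iii) is normal and its quotient satisfies a non-trivial law. As free groups are coherent, (iii) implies (iv).

Lastly, let $N$ be as in (iv), and suppose that $A_\Gamma$ contains $F_2\times F_2$. Neither factor embeds in $A_\Gamma/N$, so $N$ meets each factor in a non-trivial normal subgroup, which is a non-abelian free group. Then $N$ contains the incoherent group $F_2\times F_2$, a contradiction. So (iv) implies (i).
\end{proof}

\begin{example}
Let $A$ be the RAAG on a pentagon, or the Artin group on a triangle with labels $(4,4,4)$. By Theorem \ref{thm:amenable}, every co-amenable subgroup of $A$ is incoherent, including every term of the derived series. By the proof of Theorem \ref{thm:laws}, however, $[A,A]^n$ is free for some $n$. So the derived subgroup is an extension of a free group by a group of finite exponent.
\end{example}

\end{document}
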